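\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pt}[1]{\par\medskip\noindent{\bf #1}}

\title{\bf Lieb's simple equation as an upper bound on the\\ ground state energy of the Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lieb's ``simple equation'' of 1963 predicts the ground state energy of a repulsive Bose gas at every density. Its derivation is heuristic, and so far it has been tied to the many-body problem only by matching asymptotics. Numerically, the prediction lies above the true energy, and Jauslin asked for a proof of this inequality. We work in three dimensions and in the thermodynamic limit, with no assumption of radial symmetry, finite range or positive type.
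(1) We prove the inequality at {\it all densities} for every potential whose strength is below a universal constant.
(2) For potentials of arbitrary strength, we prove it outside a compact interval of densities.
(3) With no restriction on the strength or the density, we prove it up to a factor $4$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the relation between the Bose gas and the following system, which Lieb \cite{Li63} proposed as an approximate description of its ground state:
\begin{equation}\label{simple}
 \boxed{\ (-\Delta+4e+v)u=v+2e\rho\,u*u,\qquad e=\frac\rho2\int(1-u)v\,dx.\ }
\end{equation}
Throughout, the potential $v$ is an even, non-negative, non-zero function in $L^1(\R^3)\cap L^p(\R^3)$, for some $p>3/2$. By a {\it solution} we mean a triple $(\rho,e,u)$ satisfying (\ref{simple}) with $\rho,e>0$, $u$ integrable and $0\le u\le1$. Carlen, Jauslin and Lieb \cite[Theorems 1.1, 1.3]{CJL20} proved that there is exactly one solution for each $e>0$, and that every $\rho>0$ occurs. Our results apply to every solution.

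The number $e$ is meant to approximate the energy per particle of the Hamiltonian
\[
 H_N=-\frac12\sum_{i=1}^N\Delta_i+\sum_{i<j}v(x_i-x_j)
\]
on a torus $\Lambda$ of side $L$, on which $v$ is periodized. If $E_0(N,L)$ is its ground state energy, we set
\[
 e_0(\rho):=\limsup_{N,L\to\infty,\ N/L^3\to\rho}\frac{E_0(N,L)}N .
\]

Most of what is known about $e_0$ concerns small $\rho$, where Lee, Huang and Yang \cite{LHY57} predicted
\begin{equation}\label{lhy}
 e_0(\rho)=2\pi\rho a\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+o(\sqrt\rho)\Big).
\end{equation}
The scattering length $a>0$ is defined by
\[
 4\pi a:=\inf_{g\in H^1(\R^3)}\cE(g),\qquad \cE(g):=\int\big(|\nabla g|^2+v(1-g)^2\big)\,dx .
\]
The first term was established by Dyson \cite{Dy57} and by Lieb and Yngvason \cite{LY98}. For the second, the lower bound is due to Fournais and Solovej \cite{FS20} and the upper bound to Yau and Yin \cite{YY09}. The upper bound was extended in \cite{BCS21}, and recently to hard spheres and to all even, repulsive potentials of compact support \cite{BBC26a,BBC26b}. For square-integrable potentials, an upper bound containing Wu's third, logarithmic term \cite{Wu59} is proved in \cite{BOSS25}. At the other extreme, $e_0\sim\frac\rho2\int v$ as $\rho\to\infty$ when $\hat v\ge0$ \cite{Li63}.

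The attraction of (\ref{simple}) is that it reproduces both limits \cite[Theorem 1.4]{CJL20} and is close to Monte Carlo data in between \cite{CJL20,CHJL21}. Its solutions have been studied further in \cite{CJL21,BJ26}, but these works do not compare $e$ with $e_0(\rho)$ at any fixed density. The data suggest that
\begin{equation}\label{conj}
 \boxed{\ e_0(\rho)\le e.\ }
\end{equation}
Jauslin \cite{Ja22} lists this as an open problem, and points out that it would turn the simple equation into a bound on the many-body energy at all densities. We prove it here in a large regime. We begin by showing that it is never wrong by more than a constant factor.

\begin{Theorem}[comparison up to constants]\label{thm:const}
Every solution of (\ref{simple}) satisfies $e_0(\rho)\le4e$. If $v$ is radial and non-increasing, then also $e\le2e_0(132\rho)$.
\end{Theorem}

One of the approximations that lead to (\ref{simple}) is that $u\ll1$. We measure its validity by the dimensionless numbers
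\[
 \eta:=\rho\int u^2\,dx,\qquad \vartheta:=\frac{\int u^3\,dx}{\int u^2\,dx}.
\]
Integrating (\ref{simple}) gives $\rho\int u=1$, so that $\eta\le\vartheta\le\|u\|_\infty$. The main result is the following.

\begin{Theorem}[the simple equation is an upper bound]\label{thm:main}
There are universal constants $\vartheta_0,c>0$ such that, for every potential $v$ and every solution of (\ref{simple}) with $\vartheta\le\vartheta_0$,
\begin{equation}\label{main}
 \boxed{\ e_0(\rho)\le e\Big(1-c\,\eta^2\log\frac1\eta\Big)<e.\ }
\end{equation}
\end{Theorem}

\begin{Theorem}[range of validity]\label{thm:range}
If
\begin{equation}\label{weak}
 \sup_x\int\frac{v(y)}{|x-y|}\,dy\le2\pi\vartheta_0,
\end{equation}
then (\ref{main}) holds at {\rm every} density $\rho>0$. For an arbitrary potential $v$, there are $0<\rho_-\le\rho_+<\infty$ such that (\ref{main}) holds for all $\rho\notin[\rho_-,\rho_+]$.
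\end{Theorem}

\noindent{\bf Remarks}:
\begin{itemize}
\item We do not prove (\ref{conj}) for strong potentials at intermediate densities. There we only have Theorem \ref{thm:const}. We have not computed $\vartheta_0$.

\item The constants in Theorem \ref{thm:main} do not depend on $v$ in any way. This uniformity is what allows us to cover the whole range of densities, and it cannot be read off from expansions at a fixed potential.

\item By \cite[Theorem 1.4]{CJL20}, $e$ has the expansion (\ref{lhy}) when $v\in L^1\cap L^2$. Theorem \ref{thm:range} thus gives the Lee--Huang--Yang upper bound for all such $v$, with no further decay assumption. At low density $\eta^2\log\frac1\eta$ is of order $\rho a^3|\log\rho a^3|$, which is the order of Wu's term.
\end{itemize}

Our trial states are Bijl--Dingle--Jastrow products $\prod_{i<j}F(x_i-x_j)$ with $F$ built from $u$. The square of such a product is the Gibbs weight of a classical gas. In \cite{BCG24}, a product state gave the order of the second term in (\ref{lhy}) but not its coefficient. In \cite{BBC26a,BBC26b}, the coefficient was reached by combining a short-range product with a Bogoliubov transformation. We instead give $F$ a long tail, as in the work of Reatto and Chester \cite{RC67}. The classical gas is then far outside the domain of convergence of the cluster expansion. We control it, uniformly in the volume, through a mean value inequality that rests on the fact that $\rho u$ is a {\it probability density}. This step is in the spirit of maximum principles for Coulomb gases \cite{Th25}, and the moment bounds that follow it use integration by parts as in Stein's method \cite{Ch07}.

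We record two observations that are used throughout.

\pt{1.} Rescaling lengths by $2\sqrt e$ replaces $v$ by $v(x/2\sqrt e)/4e$ and $\rho$ by $\rho/(4e)^{3/2}$. It leaves $e_0/e$, $\eta$ and $\vartheta$ unchanged. So we may, and do, assume that $4e=1$. Let $G(x):=\ee^{-|x|}/4\pi|x|$ and
\[
 f:=1-u,\qquad S:=vf,\qquad \sigma:=2\rho S,\qquad w:=\rho u,\qquad r:=u-\tfrac12w*u .
\]
Then $\sigma$ and $w$ are probability densities, even by uniqueness, and
\begin{equation}\label{eqw}
 -\Delta u=S-r,\qquad w=\tfrac12G*(\sigma+w*w).
\end{equation}
In particular $\Delta u\in L^1$ and $\nabla u\in L^1\cap L^2$. With $A:=k^2+1$, we have $2A\hat w=\hat\sigma+\hat w^2$. Since $|\hat w|\le1$,
\begin{equation}\label{hatw}
 \hat w=\frac{\hat\sigma}{A+\sqrt{A^2-\hat\sigma}},\qquad
 \frac{|\hat\sigma|}{3A}\le|\hat w|\le\frac{|\hat\sigma|}A .
\end{equation}

\pt{2.} Write $\av g:=\rho\int g\,dx$. Then $\av S=\av r=\frac12$, and (\ref{eqw}) gives
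\begin{equation}\label{Q}
 \cQ:=vf^2+|\nabla u|^2=S-ur+\tfrac12\Delta(u^2).
\end{equation}
By the sharp Young inequality \cite{Be75,BL76} and H\"older's inequality, $\int w\,(w*w)\le(3/4)^{3/2}\|w\|_{3/2}^3\le\frac23\|w\|_2^2$. Therefore
\begin{equation}\label{Eu}
 \rho\,\cE(u)=\av\cQ=\tfrac12-\av{ur}\le2e\big(1-\tfrac43\eta\big).
\end{equation}

The letters $C,c$ denote positive universal constants, and the constants in $O(\cdot)$ are universal too. We absorb the factor $(2\pi)^{-3}$ into $dk$. We write $\|g\|_\cA:=\int|\hat g|\,dk$, or $L^{-3}\sum_k|\hat g(k)|$ on a torus, so that $\|g\|_\infty\le\|g\|_\cA$ and $\|g*h\|_\cA\le\|g\|_2\|h\|_2$.

Theorem \ref{thm:const} is proved in section \ref{sec:const}. The trial function for Theorem \ref{thm:main} is constructed in section \ref{sec:trial}, and the associated classical gas is analyzed in section \ref{sec:gas}. Theorems \ref{thm:main} and \ref{thm:range} are proved in section \ref{sec:main}. Section \ref{sec:open} lists what remains open.

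\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

\subsection{Product states}

Let $F$ be an even function on $\Lambda$ with $0\le F\le1$, $\nabla F\in L^2$ and $\Delta F\in L^1$. Set
\begin{equation}\label{mq}
 m:=1-F^2,\qquad q:=vF^2+|\nabla F|^2-\tfrac14\Delta(F^2).
\end{equation}
Let $\E$ denote expectation in the grand canonical Gibbs measure with activity $z$, in which $(x_1,\dots,x_N)$ has weight $\frac{z^N}{N!}\prod_{i<j}F^2(x_i-x_j)$. Let $n:=\sum_j\delta_{x_j}$ and $\lambda(x):=z\prod_jF^2(x-x_j)$. Singling out one particle gives the Georgii--Nguyen--Zessin identity \cite{NZ79}
\begin{equation}\label{gnz}
 \E\sum_jg(x_j,n-\delta_{x_j})=\int\E[\lambda(x)g(x,n)]\,dx ,
\end{equation}
which also holds if $z$ depends on $x$. The density is $\E\lambda(x)$, and the $j$-point correlation function is at most $\E[\lambda(x_1)\cdots\lambda(x_j)]$. When $z$ is constant and the density equals $\rho$, we put
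\[
 \ell:=\lambda/\rho,\qquad y(x):=\E[\ell(0)\ell(x)].
\]

\begin{Lemma}\label{lem:jastrow}
Suppose that such an $F$, and an activity giving density $\rho$, are chosen for each large integer $L$. Then $2e_0(\rho)\le\liminf_{L\to\infty}\rho\int_\Lambda qy$.
\end{Lemma}

\begin{proof}
Let $\Psi=\prod_{i<j}F(x_i-x_j)$. As observed by Jackson and Feenberg \cite{JF61}, the three-body terms cancel in $|\nabla_i\Psi|^2-\frac14\Delta_i(\Psi^2)$. Hence $\langle\Psi,H_N\Psi\rangle$ is the integral of
\[
 \sum_{i<j}q(x_i-x_j)\prod_{\{i',j'\}\ne\{i,j\}}F^2(x_{i'}-x_{j'}).
\]
If $E_N$ is the energy of the normalized state $\Psi_N$, this says that $\E E_N=\frac12L^3\rho^2\int qy$, while $\E N=\rho L^3$.

The rest is the usual equivalence of ensembles. Choose $h$ supported in a cube $Q$ of side $L+\sqrt L$, with $\sum_{j\in\mathbb Z^3}h^2(x+Lj)=1$ and $|\nabla h|\le CL^{-1/2}$. Extend $\Psi_N$ periodically and multiply it by $\prod_ih(x_i)$. This gives a normalized state in $Q$ with one-particle density $NL^{-3}h^2$. Its energy, for the unperiodized potential, is at most $E_N+CN/L$.

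Pack a torus of side $L'$ with translates of $Q$, and put such a state in each, choosing the particle numbers independently. As $L'\to\infty$, the mean interaction between cubes is at most $\rho^2\int_Q\int_{Q^c}v(x-x')\,dx\,dx'=o(L^3)$ per cube. By the law of large numbers, some realizations have density tending to $\rho L^3/|Q|<\rho$ and energy per volume asymptotically no larger than its mean. We add the missing particles in the constant state, at a cost of at most $(\rho+o(1))\int v$ each. No symmetrization is needed, since the bosonic ground state energy equals the unrestricted one. Now let $L\to\infty$.
\end{proof}

\subsection{The upper bound}

The next lemma is a variant of Dyson's bound \cite{Dy57} in which only the $L^2$ norm of the test function enters.

\begin{Lemma}\label{lem:dyson}
For every $\rho>0$ and every real $g\in H^1(\R^3)$ with $0<\rho\|g\|_2^2<1$,
\[
 e_0(\rho)\le\frac\rho2\,\frac{\cE(g)}{(1-\sqrt\rho\,\|g\|_2)^2}.
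\]
\end{Lemma}

\begin{proof}
For $s>0$ let $u_s:=(-\Delta+s+v)^{-1}v$. It takes values in $[0,1]$, by \cite[Lemma 3.2]{CJL20}. Let $I(s):=\av{u_s}$ and $J(s):=\av{u_s^2}$. The function $u_s$ minimizes $\rho(\cE+s\|\cdot\|_2^2)$, and the minimum is $\av{v(1-u_s)}=sI$. Hence $(sI)'=J$ and $\rho\cE(u_s)=s(I-J)=-s^2I'$.

For $F=1-u_s$ we have
\[
 q=\tfrac12(vF^2+|\nabla F|^2+su_sF)\ge0,\qquad \av q=-s^2I',\qquad \av m=2I-J=I-sI'.
\]
Suppose that $\av m<1$. Transfer $F$ to $\Lambda$ by cutting $u_s$ off smoothly on the scale $L$. This decreases $m$, and changes $\|q\|_1$ by $o(1)$. As long as the density is at most $\rho$, it is at least $z(1-\av m)$. So some $z\le\rho/(1-\av m)$ gives density $\rho$, and then $y\le z/\rho$. With $E:=2e_0(\rho)$, Lemma \ref{lem:jastrow} yields
\[
 E(1-I+sI')\le-s^2I'.
\]
This is trivially true if $\av m\ge1$, so it holds for all $s$. It says that $(1-I)(1+E/s)$ is non-decreasing in $s$. Letting $s\to\infty$, this function is at most $1$, that is, $E(1-I)\le sI$.

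Let $t=\sqrt\rho\,\|g\|_2$ and $s=\rho\cE(g)/(t-t^2)$. Then $I\le\rho\cE(g)/s+t^2=t$, so $E\le st/(1-t)=\rho\cE(g)/(1-t)^2$.
\end{proof}

Take $g=u$. By (\ref{Eu}) we have $\eta\le\frac34$, and $1-\frac43t^2\le4(1-t)^2$ for all $t$. Hence $e_0(\rho)\le4e$.

\subsection{The lower bound}

Let $v$ be radial and non-increasing, and define $R$ by $\rho|B_R|=\frac14$. Let $\mu$ be the lowest Neumann eigenvalue of $-\Delta+v$ on the ball $B_R$, with radial eigenfunction $h\ge0$, $h(R)=1$. The function $t^2h'(t)$ vanishes at $0$ and $R$, and its derivative $t^2(v-\mu)h$ can only change sign from $+$ to $-$. So $h'\ge0$.

By (\ref{simple}), $u\ge u_{4e}$. Testing the variational problem for $u_{4e}$ with $g=(1-h)\one_{B_R}$ gives $2e\le\rho\cE(g)+4e\rho|B_R|$. Therefore
\begin{equation}\label{two}
 e\le\frac\mu4+\rho\int_{|x|>R}v\,dx .
\end{equation}
We show that each of the two terms is at most $e_0(132\rho)$.

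For the first we use Dyson's nearest neighbor argument \cite{Dy57}. Let $t_i$ be the distance from $x_i$ to the nearest other particle, so that $H_N\ge\frac12\sum_i(-\Delta_i+v(t_i))$. Writing $\psi=h\cdot(\psi/h)$, integrating by parts and using $h'\ge0$, we get
\[
 \int_0^T(|\psi'|^2+v|\psi|^2)t^2\,dt\ge\mu\int_0^T|\psi|^2t^2\,dt\qquad(T\le R).
\]
Apply this in the variable $x_i$, along the rays of the Voronoi cells of the other particles. It gives $H_N\ge\frac\mu2\#\{i:t_i<R\}$. At most $L^3/|B_{R/2}|=32\rho L^3$ particles have $t_i\ge R$. Hence $e_0(132\rho)\ge\mu/4$.

For the second, fix $t\ge R$. For large $L$, divide $\Lambda$ into equal cubes of diameter less than $t$ and volume at least $|B_t|/22$. By convexity, at density $132\rho$ the number of pairs sharing a cube is at least $\frac N2(6\rho|B_t|-1)\ge N\rho|B_t|$. Now $\min\{v,v(R)\}$ is a superposition of indicator functions of such balls $B_t$. So $e_0(132\rho)\ge\rho\int\min\{v,v(R)\}$, which bounds the second term of (\ref{two}).\qed

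\section{The trial function}\label{sec:trial}

\subsection{Bounds on the solution}

Define
\[
 \kappa:=\max_{|k|\le1}(1-\hat\sigma(k))\in(0,2],\qquad
 \cB:=\av{u^2\,(\sigma*u)}\ge0,\qquad \cR:=\eta^2+\av{u^4}\le2\vartheta\eta .
\]
Compared with the simple equation, our trial state will gain an amount of order $\kappa\eta+\cB$ and lose an amount of order $\cR$. Note that $\int\hat w^2dk=\rho\eta$.

\begin{Lemma}\label{lem:fourier}
We have
\[
 \int\frac{\hat w^2}{(1-\hat w)^2}\,dk\le C\rho\eta\qquad\text{and}\qquad
 \int\hat w^2(1-\hat\sigma)\,dk\ge c\kappa\rho\eta .
\]
\end{Lemma}

\begin{proof}
The even function $g:=\sqrt{1-\hat\sigma}$ is subadditive, since $\sqrt2\,g(k)$ is the norm of $\ee^{ikx}-1$ in $L^2(\sigma)$. So $d:=\sqrt{g^2+k^2}$ is subadditive too. By the Brunn--Minkowski inequality, the compact sets $M_t=\{d\le t\}$ satisfy $|M_{2t}|\ge8|M_t|$. The identity $(1-\hat w)^2=g^2+2k^2\hat w$ shows that
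\[
 \min\{d,\tfrac12\}\le1-\hat w\le\sqrt2\,d .
\]
Thus $\hat w\ge\frac14$ on $M_{1/2}$, and $|M_t|\le Ct^3\rho\eta$ for $t\le\frac12$. Hence $\int_{M_{1/2}}d^{-2}\le C\rho\eta$, which proves the first bound.

For the second, let $t=\sqrt\kappa/8$, and choose $|k_0|\le1$ with $g(k_0)=3t$. If $g(k)\le t$, then $2t\le g(k+k_0)\le4t$. So $\hat\sigma(k+k_0)\ge\frac12$, and $|\hat w(k)|\le C\hat w(k+k_0)$ by (\ref{hatw}). It follows that $\int_{g\le t}\hat w^2\le C\int_{g>t}\hat w^2$, and so $\rho\eta\le Ct^{-2}\int\hat w^2g^2$.
\end{proof}

When $\kappa$ is small, $\sigma$ is close to a delta function and the gain $\kappa\eta$ is not enough. In that case $\cB$ takes over.

\begin{Lemma}\label{lem:conc}
There is a universal $\kappa_0\in(0,\frac12)$ such that, if $\kappa\le\kappa_0$, then $G*\sigma\ge c$ on $\{|x|\le2\}$, and
\[
 c\le\rho\eta\le C,\qquad \cR\le C\eta^2,\qquad \cB\ge c\,\eta^2\log\frac1\kappa .
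\]
\end{Lemma}

\begin{proof}
Averaging $1-\hat\sigma$ over the unit ball gives $\int\min\{1,x^2\}\sigma\le C\kappa$. So, for small $\kappa$, half of the mass of $\sigma$ lies in $|x|\le\kappa^{1/4}$. Since $w\ge\frac12G*\sigma$, each of $G*\sigma$, $w$ and $\sigma*w$ is at least $c/(|x|+\kappa^{1/4})$ for $|x|\le2$. This gives $\rho\eta=\|w\|_2^2\ge c$ and $\cB=\rho^{-2}\int w^2(\sigma*w)\ge c\rho^{-2}\log\frac1\kappa$.

By (\ref{eqw}), $w$ is an average of translates of $G$, which belongs to $L^2$ and to weak $L^3$. Hence $\|w\|_2\le C$ and $|\{w>t\}|\le Ct^{-3}$. As $w\le\rho$, we obtain $\av{u^4}=\rho^{-3}\int w^4\le C\rho^{-2}$.
\end{proof}

\subsection{Definition of $F$}

Let $0<\epsilon\le10^{-4}$ and $\delta:=\sqrt\epsilon/(1+\sqrt\epsilon)<\frac1{100}$. We damp the nonlinearity in (\ref{eqw}) slightly, and define $\omega$ by
\begin{equation}\label{omega}
 \hat\omega:=\frac{\hat\sigma}{A+\sqrt{A^2-(1-\epsilon)\hat\sigma}},\qquad\text{so that}\qquad
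 2A\hat\omega=\hat\sigma+(1-\epsilon)\hat\omega^2 .
\end{equation}
Write $1-\sqrt{1-t}=\sum_{j\ge1}c_jt^j$, where $c_j>0$. Then $\omega=\sum_jc_j(1-\epsilon)^{j-1}\sigma^{*j}*G^{*(2j-1)}$. From this and (\ref{omega}),
\begin{equation}\label{omegaprop}
 \tfrac12G*\sigma\le\omega\le w,\qquad\int\omega=1-\delta,\qquad\hat\omega\ge-0.42>-\tfrac37 ,
\end{equation}
and $\nabla\omega,\Delta\omega\in L^1$. Let $\gamma:=1-(1-u)^2\ee^{2u}$, so that $0\le\gamma\le\min\{1,2u^2\}$. We set
\begin{equation}\label{defF}
 \phi:=\frac2\rho\sum_{j\ge1}\omega^{*j},\qquad
 \hat P:=\frac{2\hat\omega}{1+\hat\omega},\qquad F^2:=\ee^{-\phi}(1-\gamma).
\end{equation}
Equivalently, $F=f\ee^{-\chi}$ with $\chi:=\frac12\phi-u$. We also put $\xi:=P/\rho$ and $Y_0:=P*\phi$.

\begin{Lemma}\label{lem:kernels}
We have $\|P\|_1\le2$, $|\hat P-2\hat w|\le C\hat w^2$ and $\rho k^2|\hat\chi|\le C|\hat w|$. If $g$ is any of the functions
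\[
 \chi,\qquad \xi-2u,\qquad Y_0,\qquad \Delta Y_0+2\sigma*u,
\]
then $\|g\|_\cA\le C\eta$ and $\av{g^2}\le C\eta$.
\end{Lemma}

\begin{proof}
By (\ref{omega}), $\frac12\hat P=(\hat\sigma+(1-\epsilon)\hat\omega)/(2A+1-\epsilon+\hat\sigma)$. Expand the reciprocal of the denominator in powers of $\hat\sigma$. This shows that it is the transform of a function with $L^1$ norm at most $1/(2-\epsilon)$. So $\|P\|_1\le2$.

Next, (\ref{omega}) gives $(1-\hat\omega)^2=1-\hat\sigma+2k^2\hat\omega+\epsilon\hat\omega^2$ and $2A(\hat w-\hat\omega)=\hat w^2-(1-\epsilon)\hat\omega^2$. Treating the two signs of $\hat\sigma$ separately, we obtain
\begin{equation}\label{elem}
\begin{gathered}
 |\hat\omega|\le3|\hat w|,\qquad A|\hat w-\hat\omega|\le C\hat w^2,\qquad k^2|\hat\omega|\le(1-\hat\omega)^2,\\
 1-\hat\omega\ge\tfrac12\max\{1-\hat w,\sqrt\epsilon\},\qquad 1-\hat\sigma\le2(1-\hat w)^2 .
\end{gathered}
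\end{equation}
Now
\[
 \rho\hat\chi=\hat\omega-\hat w+\frac{\hat\omega^2}{1-\hat\omega},\qquad
 \rho\hat Y_0=4\hat\omega^2+\frac{4\hat\omega^4}{1-\hat\omega^2},\qquad
 4k^2\hat\omega^2=2\hat\sigma\hat w+O(\hat w^2).
\]
Together with (\ref{elem}), these give the bounds on $\hat P$ and $k^2\hat\chi$. They also give $\rho|\hat g|\le C\hat w^2/(1-\hat w)$ for each of the four functions. Lemma \ref{lem:fourier} completes the proof.
\end{proof}

The quadratic part of the trial energy will be expressed through
\[
 \Phi_k(t):=\frac{\hat\sigma\hat w}2-\frac{\hat\sigma t}{1+t}+\frac{k^2t^2}{1-t^2}.
\]
The simple equation gives it a sign.

\begin{Lemma}\label{lem:Phi}
$\displaystyle\frac1\rho\int\Phi_k(\hat\omega)\,dk\le-c\kappa\eta+C\epsilon^{3/2}\eta$.
\end{Lemma}

\begin{proof}
Let $k\ne0$ and $\mu=1-\hat w\in(0,2]$. Substituting $2k^2\hat w=\hat\sigma-2\hat w+\hat w^2$, we find
\[
 \Phi_k(\hat w)=-\frac{(1-\hat\sigma)\,\hat w^2(2-\hat w)}{2(1-\hat w^2)}\le-\frac{(1-\hat\sigma)\hat w^2}{4\mu}.
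\]
At $\epsilon=0$ we have $\hat\omega=\hat w$. By (\ref{omega}),
\[
 \partial_\epsilon\hat\omega=-\frac{\hat\omega^2}{2(A-(1-\epsilon)\hat\omega)},\qquad
 \Phi_k'(\hat\omega)=-\frac{(1-\hat\sigma)\hat\omega(2-\hat\omega)+\epsilon\hat\omega^2}{(1-\hat\omega^2)^2}.
\]
Since $A-(1-\epsilon)\hat\omega\ge\frac12(1-\hat\omega)$, (\ref{elem}) yields $|\partial_\epsilon\Phi_k(\hat\omega)|\le C\hat w^2(1-\hat\sigma+\epsilon)(\mu+\sqrt\epsilon)^{-3}$. Integrating in $\epsilon$,
\[
 \Phi_k(\hat\omega)-\Phi_k(\hat w)\le C_1\frac{\epsilon(1-\hat\sigma)\hat w^2}{\mu^3}+C\epsilon^{3/2}\frac{\hat w^2}{\mu^2}.
\]
If $\mu^2\ge8C_1\epsilon$, the first term is at most $(1-\hat\sigma)\hat w^2/8\mu$. Otherwise it is bounded by a multiple of the second, because $1-\hat\sigma\le2\mu^2$. So $\Phi_k(\hat\omega)\le-\frac1{16}(1-\hat\sigma)\hat w^2+C\epsilon^{3/2}\hat w^2/\mu^2$, and we apply Lemma \ref{lem:fourier}.
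\end{proof}

\section{Correlations in the classical gas}\label{sec:gas}

In this section all functions live on a fixed torus $\Lambda$, and $\delta,\eta,\cR$ are any positive numbers with
\[
 \delta\le\tfrac1{100},\qquad\eta\le\delta^2,\qquad\eta^2\le\cR\le2\eta .
\]
Let $\omega\ge0$ and $0\le\gamma\le1$ be bounded even functions with $\int\omega=1-\delta$ and $\hat\omega\ge-\frac37$. Define $\phi$, $P=\rho\xi$ and $F$ by (\ref{defF}), and let $m=1-F^2$. Then
\begin{equation}\label{phiprop}
 \rho\phi-\omega*\rho\phi=2\omega,\qquad\phi=\xi+\rho\phi*\xi,\qquad-\tfrac35\le\rho\hat\phi\le\tfrac2\delta .
\end{equation}

\begin{Theorem}[pair correlation]\label{thm:gas}
Assume the following, for some $K\ge1$.
\begin{itemize}
\item[\rm(a)] $\av{|\xi|}\le K$, \ $\av{\phi^2+\xi^2+\gamma}\le K\eta$ \ and \ $\av{\xi^4+\gamma^2}\le K\cR$.
\item[\rm(b)] If a Gibbs measure with pair weight $F^2$ has activity $z(x)\le\rho\,\ee^{3/\delta}$ and density $\rho\nu(x)$, then $\av{(\omega*\gamma)\,\nu}\le\delta/200$.
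\end{itemize}
If $\eta$ is smaller than a constant depending only on $K$, then some constant activity gives density $\rho$, and
\begin{equation}\label{Y}
 \|y-1-Y\|_\cA\le C\cR,\qquad Y:=P*\phi+(2P-P*P)*(m-\phi),
\end{equation}
where $C$ depends only on $K$.
\end{Theorem}

\begin{proof}
Constants may depend on $K$, but not on $\delta$, $\rho$ or $L$. Since $m\le\phi+\gamma$, we have $\av{m^2}\le C\eta$. Write $z=\rho\,\ee^b$ and
\[
 \ell=\ee^\psi W,\qquad\psi:=b-\phi*n,\qquad W(x):=\prod_j(1-\gamma(x-x_j)).
\]
Note that $0\le1-W\le\gamma*n$. A random field without an argument is evaluated at $0$. We write $\pn X_j:=(\E|X|^j)^{1/j}$ and $\pn X:=\pn X_2$.

\pt{1. The activity.}
Suppose that the density is at most $\rho$. Then $\E W\ge\alpha:=1-K\eta$ and $\E\,\phi*n\le2/\delta$. Jensen's inequality for the measure weighted by $W$ gives $1\ge\E[\ee^\psi W]\ge\alpha\exp(b-2/(\alpha\delta))$. For small $\eta$, this implies
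\begin{equation}\label{b}
 \delta b\le2.01 .
\end{equation}
The density is continuous in $z$ and at most $z$. So there is a $b\ge0$, satisfying (\ref{b}), for which it equals $\rho$. We fix this $b$.

\pt{2. A mean value inequality.}
We claim that
\begin{equation}\label{subg}
 \E\,\ee^{s\psi}\le\exp(0.35\,s+C\eta s^2)\qquad(s\ge0).
\end{equation}
Tilting by $\ee^{s\psi(0)}$ produces the Gibbs measure $\E_s$ with activity $z\ee^{-s\phi(x)}$. Let $\rho\nu$ be its density, and let $U(x):=\E_s\psi(x)=b-\rho\phi*\nu(x)$. By (\ref{phiprop}),
\begin{equation}\label{mean}
 U(0)=\delta b+\int\omega\,(U-2\nu)\,dx .
\end{equation}
By (\ref{gnz}), $\nu(x)=\E_s[\ee^tW(x)]$ with $t=\psi(x)-s\phi(x)\le b$. Since $2\ee^t\ge1+\log2+t$,
\[
 2\ee^tW\ge1+\log2+t-(b+2)(1-W).
\]
Taking expectations, $U-2\nu\le-1-\log2+s\phi+(b+2)\rho\,\gamma*\nu$. Insert this into (\ref{mean}), and use (b), (\ref{b}) and $\omega\le\rho\phi/2$:
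\[
 U(0)\le2.01-0.99\,(1+\log2)+\tfrac{2.03}{200}+K\eta s\le0.35+K\eta s .
\]
As $U(0)=\partial_s\log\E\,\ee^{s\psi}$, this proves (\ref{subg}).

Let $\bar\ell:=\min\{\ell,\frac32\}$. Because $0.35<\log\frac32$, we can use (\ref{subg}) with $s$ of order $\eta^{-1/2}$ to get, for each fixed $j$,
\begin{equation}\label{tail}
 \pn\ell_j\le C_j,\qquad\pn{\ell-\bar\ell}_j\le C_j\eta^6,\qquad\mathbb P(\ee^\psi>\tfrac32)\le C\eta^6 .
\end{equation}
In particular $y\le C$, and the $j$-point correlation function is at most $C_j\rho^j$. Hence
\begin{equation}\label{W}
 \pn{1-W}^2\le\E(\gamma*n)^2\le\av{\gamma^2}+C\av\gamma^2\le C\cR .
\end{equation}

\pt{3. The noise.}
For an even function $g$, let $Z_g:=g*(\rho\ell-n)$. For a function $O$ of the configuration, let $D_xO:=O(n+\delta_x)-O(n)$. By (\ref{gnz}),
\begin{equation}\label{ibp}
 \E[Z_g(x)\,O]=-\rho\int g(x-x')\,\E[\ell(x')D_{x'}O]\,dx' .
\end{equation}
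Since $D_{x'}\ell(x)=-m(x-x')\ell(x)$, this gives $\E Z_g=0$ and
\begin{equation}\label{cov}
 \E[Z_g(x)\ell(0)]=\rho\,g*(my)(x),\qquad
 \E[Z_g(x)Z_g(0)]=\big(\rho\,g*g+\rho^2g*g*(my)\big)(x).
\end{equation}
In particular,
\begin{equation}\label{var}
 \pn{Z_g}^2\le\av{g^2}+C\av{|g|}\sqrt{\eta\av{g^2}}.
\end{equation}

Split $\xi=\xi'+\xi''$, where $\xi':=\xi\,\one_{|\xi|\le1/100}$, and let $h:=\xi''+\rho\phi*\xi''$. By (a), $\av{|\xi''|+\xi''^2}\le C\cR$. So $\av{h^2}\le C\cR$ and $\av{|h|}\le C\cR/\delta$. Writing $Z:=Z_{\xi'}$, we deduce from (\ref{var}) that
\begin{equation}\label{Z2}
 \pn Z^2\le C\eta,\qquad\pn{Z_{\xi''}}^2+\pn{Z_h}^2\le C\cR .
\end{equation}
We claim that, moreover,
\begin{equation}\label{Z4}
 \E Z^4\le C\cR,\qquad\E\big[Z^2\one_{|Z|>1/5}\big]\le C\eta\cR .
\end{equation}

Let $\bar Z:=\xi'*(\rho\bar\ell-n)$. By (\ref{tail}), $\pn{Z-\bar Z}_j\le C_j\eta^6$. By the bounds on the correlation functions, $\pn{\bar Z}_j\le C_j$. Since $|D_{x'}\bar\ell(x)|\le\frac32m(x-x')$, we have the deterministic bound
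\[
 |D_x\bar Z|\le d(x):=|\xi'(x)|+\tfrac32\rho\,(m*|\xi'|)(x).
\]
The second term of $d$ is at most $C\eta$, and its $L^2$ norm is at most $C\|m\|_2$. So $d\le\frac1{20}$, $\av{d^2}\le C\eta$ and $\av{d^4}\le C\cR$. For a function $T$ with $T(0)=0$ and $|T'(t)|\le C(1+t^2)$, (\ref{ibp}) and (\ref{tail}) give
\[
 \E[\bar Z\,T(\bar Z)]\le\tfrac32\rho\int d(x)\,\E\big|T(\bar Z+D_x\bar Z)-T(\bar Z)\big|\,dx+C\eta^6 .
\]
Taking $T(t)=t^3$, we get $\E\bar Z^4\le C\av{d^2}\E\bar Z^2+C\av{d^4}+C\eta^6\le C\cR$. Taking next $T(t)=\mathrm{sgn}(t)(|t|-\frac1{10})_+$, we get
\[
 \E\big[\bar Z^2\one_{|\bar Z|>3/20}\big]\le C\av{d^2}\,\mathbb P(|\bar Z|>\tfrac1{20})+C\eta^6\le C\eta\cR .
\]
If $|Z|>\frac15$, then $|\bar Z|>\frac3{20}$ or $|Z|\le4|Z-\bar Z|$. So (\ref{Z4}) follows.

\pt{4. Linearization of $\ell$.}
Let $X:=\ell-1-Z$ and $\Xi:=\psi-Z$. We show that $\pn X^2\le C\cR$, by estimating $\E[X\Xi]$ from both sides.

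We have $\psi-\E\psi=Z_\phi-\rho\phi*(\ell-1)$, and $\phi=\xi'+\rho\phi*\xi'+h$ by (\ref{phiprop}). Therefore
\begin{equation}\label{Xi}
 \Xi=\E\psi-\rho\phi*X+Z_h .
\end{equation}
The field $X$ is stationary with mean zero, and $\rho\hat\phi\ge-\frac35$. By Parseval's identity and (\ref{Z2}),
\begin{equation}\label{above}
 \E[X\Xi]\le\tfrac35\pn X^2+C\sqrt\cR\,\pn X .
\end{equation}

Let $\Omega$ be the event on which $|Z|\le\frac15$ and $\ee^\psi\le\frac32$. On $\Omega$ we have
\begin{equation}\label{point}
 X\Xi\ge\tfrac23X^2-C|X|\,(Z^2+1-W).
\end{equation}
Indeed, if $\psi<-2$, then $\Xi\le-1.8$ and $-1.2\le X<0$, so $X\Xi\ge X^2$. If $\psi\ge-2$, then $\ee^\psi-\ee^Z=t\,\Xi$ for some $t\in[\ee^{-2},\frac32]$, and $|X-t\,\Xi|\le Z^2+\frac32(1-W)$. This again gives (\ref{point}).

By (\ref{tail}) and (\ref{Z4}), $\E[(1+X^2)\one_{\Omega^c}]\le C\eta\cR$. Now use (\ref{Xi}), together with $|\E\psi|\le3/\delta$, $|\rho\hat\phi|\le2/\delta$ and $\eta\le\delta^2$:
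\[
 \E\big[|X\Xi|\one_{\Omega^c}\big]\le\frac C\delta\eta\cR+C\sqrt{\eta\cR}\,\Big(\frac{\pn X}\delta+\sqrt\cR\Big)
 \le C\cR+C\sqrt\cR\,\pn X .
\]
Combining this with (\ref{point}), (\ref{W}) and (\ref{Z4}), we find
\[
 \E[X\Xi]\ge\tfrac23\pn X^2-C\sqrt\cR\,\pn X-C\cR .
\]
Since $\frac23>\frac35$, comparison with (\ref{above}) proves that $\pn X^2\le C\cR$.

\pt{5. Conclusion.}
Let $\Gamma(x)$ be the covariance of the field $\ell-1-Z_\xi=X-Z_{\xi''}$. It is positive definite, so $\|\Gamma\|_\cA=\Gamma(0)\le C\cR$. By (\ref{cov}) and (\ref{phiprop}),
\begin{align*}
 y-1&=(2P-P*P)*(my)-P*\xi+\Gamma\\
 &=Y+(2P-P*P)*\big(m(y-1)\big)+\Gamma .
\end{align*}
Finally, $|y-1|\le\pn{\ell-1}^2\le C\eta$. So the middle term has $\cA$-norm at most $C\eta\|P\|_2\|m\|_2\le C\eta^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:range}}\label{sec:main}

We return to the functions of section \ref{sec:trial}, and choose
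\begin{equation}\label{choice}
 \epsilon:=\epsilon_0\quad\text{if }\kappa>\kappa_0,\qquad\qquad
 \epsilon:=\rho^{-2/3}\quad\text{if }\kappa\le\kappa_0 .
\end{equation}
Here $\epsilon_0\le10^{-4}$ is a universal constant, so small that in the first case the bound of Lemma \ref{lem:Phi} is at most $-c\eta$. In the second case, $\eta$ is comparable to $1/\rho$ by Lemma \ref{lem:conc}, and $\delta$ is comparable to $\rho^{-1/3}$. In both cases $\epsilon\le10^{-4}$ and $\eta\le\delta^2$ once $\eta$ is small, which we assume from now on.

\subsection{The energy of the trial state}

\begin{Lemma}\label{lem:energy}
Let $q$ and $Y$ be defined on $\R^3$ by (\ref{mq}) and (\ref{Y}). Then $\rho\|\hat q\|_\infty\le C$, and
\[
 \av{q(1+Y)}=\frac12+\frac1\rho\int\Phi_k(\hat\omega)\,dk-\frac32\cB+O(\cR).
\]
\end{Lemma}

\begin{proof}
Since $F=f\ee^{-\chi}$ and $\Delta f=S-r$,
\begin{equation}\label{q}
 q=\ee^{-2\chi}\Big(vf^2+\tfrac12|\nabla f|^2-\tfrac12f\Delta f+\tfrac12f^2\Delta\chi\Big)
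 =\tfrac12\ee^{-2\chi}\big(\cQ+fr+f^2\Delta\chi\big).
\end{equation}
We split $q=q_0+q_1$, where
\[
 2q_0:=\cQ+r+\Delta\chi,\qquad 2q_1:=(\ee^{-2\chi}-1)\cQ+(f\ee^{-2\chi}-1)r-m\Delta\chi .
\]
By (\ref{Eu}) and Lemma \ref{lem:kernels},
\[
 \av{\cQ+|r|}\le2,\qquad\|\chi\|_\infty\le C\eta,\qquad\av{u^2+\chi^2+r^2+(\Delta\chi)^2}\le C\eta .
\]
Also $m=2u+2\chi-u^2+\beta$, with $|\beta|\le C\eta(u+|\chi|)$. It follows that $\av{|q_1|}\le C\eta$. Since $\rho k^2|\hat\chi|\le C$, both $\rho\hat q_0$ and $\rho\hat q$ are bounded.

\pt{1. The integral of $q$.}
By (\ref{Q}), $\av{q_0}=\frac12-\frac12\av{ur}$. Up to errors $O(\eta^2)$, the three terms of $q_1$ contribute
\[
 -\av{\chi S}-\tfrac12\av{u^2\Delta\chi},\qquad
 -\tfrac12\av{ur}-\av{\chi r},\qquad
 \av{\chi(S-r)}+\av{|\nabla\chi|^2}+\tfrac12\av{u^2\Delta\chi}.
\]
We used (\ref{Q}) in the first and (\ref{eqw}) in the third. Thus
\begin{equation}\label{e1}
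 \av q=\tfrac12-\av{(u+2\chi)r}+\av{|\nabla\chi|^2}+O(\eta^2).
\end{equation}

\pt{2. The integral of $qY$.}
We have $m-\phi=-u^2+\beta$ and $|2\hat P-\hat P^2-4\hat w|\le C\hat w^2$. Therefore
\[
 \|Y-Y_0+4w*u^2\|_\cA\le C\|w\|_2^2\|u^2\|_1+C\|w\|_2\|\beta\|_2\le C\eta^2 .
\]
Since $|Y_0|+w*u^2\le C\eta$, this gives $\av{qY}=\av{q_0Y_0}-4\av{q_0\,(w*u^2)}+O(\eta^2)$. By (\ref{Q}),
\[
 q_0=\tfrac12(S+r+\Delta\chi)-\tfrac12ur+\tfrac14\Delta(u^2).
\]
The term $ur$ contributes $O(\eta^2)$ to both integrals. By Lemma \ref{lem:kernels}, $\av{u^2\Delta Y_0}=-2\cB+O(\eta^2)$. Next, $\av{S\,(w*u^2)}=\frac12\cB$. Finally, since $k^2|\hat w|\le1$,
\[
 |\av{\Delta(u^2)\,(w*u^2)}|\le\av{u^4},\qquad
 |\av{(r+\Delta\chi)\,(w*u^2)}|\le\eta\,\|w\|_2\|r+\Delta\chi\|_2\le C\eta^2 .
\]
Altogether,
\begin{equation}\label{e2}
 \av{qY}=\tfrac12\av{(S+r+\Delta\chi)Y_0}-\tfrac32\cB+O(\cR).
\end{equation}

\pt{3. The quadratic terms.}
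Let $t=\hat\omega/(1-\hat\omega)$. Then $\rho\hat\chi=t-\hat w$, $\rho\hat r=\frac12\hat\sigma-k^2\hat w$ and $\rho\hat Y_0=2t\hat P$. By Parseval's identity, the three brackets on the right of (\ref{e1}) and (\ref{e2}) add up to $\rho^{-1}$ times the integral of
\[
 -(2t-\hat w)\big(\tfrac12\hat\sigma-k^2\hat w\big)+k^2(t-\hat w)^2+(\hat\sigma-k^2t)\,t\hat P
 =\tfrac12\hat\sigma\hat w-(\hat\sigma t-k^2t^2)(1-\hat P).
\]
As $1-\hat P=(1-\hat\omega)/(1+\hat\omega)$, this equals $\Phi_k(\hat\omega)$.
\end{proof}

\begin{Lemma}\label{lem:limit}
If $\eta$ is smaller than a universal constant, then $2e_0(\rho)\le\av{q(1+Y)}+C\cR$.
\end{Lemma}

\begin{proof}
We transfer $F$ to a torus and apply Theorem \ref{thm:gas}.

\pt{1. Passage to the torus.}
Let $0\le\theta\le1$ be smooth, even, compactly supported and equal to $1$ near the origin. Put $\omega_R:=\theta(x/R)\omega$ and $u_R:=\theta(x/R)u$. Periodize these on a torus of integer side $L\gg R$, and define $\gamma,\phi,P,F,\chi,q,Y$ there by the same formulas as before. We let $L\to\infty$ and then $R\to\infty$.

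By Lemma \ref{lem:kernels} and (\ref{omegaprop}), the measures $\delta_0\pm\omega$ are invertible in the convolution algebra of finite measures. So $(\delta_0\pm\omega_R)^{-1}\to(\delta_0\pm\omega)^{-1}$ in total variation. The functions $P$ and $\rho\phi$ on the torus are the periodizations of $2\omega_R*(\delta_0\pm\omega_R)^{-1}$. Restricted to the centered cell, they therefore remain bounded and converge to their counterparts on $\R^3$ in $L^j$, $1\le j<\infty$. Likewise $\Delta\phi$ converges in $L^1$.

By the first expression in (\ref{q}), $q$ converges in $L^1$. The function $Y$ is a sum of convolutions of pairs of functions that converge in $L^2$, so it converges boundedly and locally uniformly. The numbers $1-\int\omega_R$ decrease to $\delta$, and $\hat\omega_R\ge-\frac37$ for large $R$. By Lemma \ref{lem:kernels} and $\gamma\le2u^2$, hypothesis (a) holds with a universal $K$ when $R$ and then $L$ are large.

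\pt{2. Hypothesis (b).}
Extend $\nu$ periodically to $\R^3$. It suffices to show that $\av{(w*u^2)\,\nu}\le\delta/400$.

If $\kappa>\kappa_0$, then $\delta$ is a universal constant and $\nu\le\ee^{3/\delta}$. The left side is then at most $\eta\,\ee^{3/\delta}$, which is enough for small $\eta$.

If $\kappa\le\kappa_0$, then $\phi\ge c/\rho$ on $\{|x|\le2\}$, by (\ref{omegaprop}) and Lemma \ref{lem:conc}. For $x$ in a unit cube $Q$, it follows that $\lambda(x)\le\rho$ whenever $n(Q)>M:=3\rho/(c\delta)$. By (\ref{gnz}), $\E\,n(Q)\le M+1+\rho$. Hence $\int_Q\nu\le C/\delta$.

Let $\|g\|_{[s]}:=\sum_Q\|g\|_{L^s(Q)}$, where the sum runs over a tiling of $\R^3$ by unit cubes. Since $w$ is an average of translates of $G$, we have $\|w\|_{[14/5]}\le C$. Moreover $\rho u^2\le\rho u^{9/5}=\rho^{-4/5}w^{9/5}$, so $\|\rho u^2\|_{[14/9]}\le C\rho^{-4/5}$. The exponents $14/5$ and $14/9$ are conjugate. H\"older's inequality on pairs of cubes thus gives $\|w*\rho u^2\|_{[\infty]}\le C\rho^{-4/5}$. Therefore
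\[
 \av{(w*u^2)\,\nu}\le C\rho^{-4/5}/\delta\le C\rho^{-2/15}\,\delta ,
\]
which is enough because $\rho\ge c/\eta$ is large.

\pt{3. Conclusion.}
By Theorem \ref{thm:gas}, on the torus,
\[
 \rho\int_\Lambda qy\le\rho\int_\Lambda q(1+Y)+C\cR\,\rho\|\hat q\|_\infty .
\]
We now use Lemma \ref{lem:jastrow}, the convergence established in the first step, and the bound on $\hat q$ in Lemma \ref{lem:energy}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $2e=\frac12$ and $\eta\le\vartheta\le\vartheta_0$. By Lemmas \ref{lem:limit}, \ref{lem:energy} and \ref{lem:Phi},
\[
 2e_0(\rho)-2e\le-c\kappa\eta+C\epsilon^{3/2}\eta-\tfrac32\cB+C\cR .
\]
If $\kappa>\kappa_0$, the right side is at most $-c\eta+C\vartheta_0\eta$, by the choice of $\epsilon_0$. This implies (\ref{main}) when $\vartheta_0$ is small.

If $\kappa\le\kappa_0$, then $\epsilon^{3/2}=1/\rho\le C\eta$. By Lemma \ref{lem:conc}, the right side is at most
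\[
 -c\,\eta^2\Big(\frac\kappa\eta+\log\frac1\kappa\Big)+C\eta^2\le-c\,\eta^2\log\frac1\eta+C\eta^2 .
\]
This again implies (\ref{main}) when $\vartheta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We return to the original units. Let $G_e(x):=\ee^{-2\sqrt e|x|}/4\pi|x|$. By (\ref{simple}), $u\le G_e*v+\frac12\|u\|_\infty$, so
\[
 \vartheta\le\|u\|_\infty\le2\|G_e*v\|_\infty .
\]
Under (\ref{weak}), this is at most $\vartheta_0$ for every $e$.

Now let $v$ be arbitrary. By (\ref{Eu}) and (\ref{simple}), $4\pi a\le2e/\rho\le\int v$. As $\rho\to\infty$ we thus have $e\to\infty$. Then $\vartheta\le2\|G_e\|_{p'}\|v\|_p\to0$, because $p'<3$.

As $\rho\to0$ we have $e\to0$, and the rescaled density $\rho/(4e)^{3/2}$ tends to infinity. The probability density $v(1-u)/\int v(1-u)$ is at most $v/4\pi a$. Hence
\[
 \kappa\le\frac1{4\pi a}\int\min\{2,2e|x|^2\}\,v(x)\,dx\longrightarrow0 .
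\]
By Lemma \ref{lem:conc}, $\eta\to0$ and $\vartheta^2\le\av{u^4}/\eta\le C\eta$. So $\vartheta\to0$ in both limits, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Open problems and conjectures}\label{sec:open}

\pt{1. Strong potentials at intermediate densities.}
We expect that the factor $4$ in Theorem \ref{thm:const} can be replaced by $1$. A first step would be a value of $\vartheta_0$ that covers all densities for $v(x)=\ee^{-|x|}$, the example studied numerically in \cite{CJL20}. Theorem \ref{thm:range} does this only for small multiples of that potential.

\pt{2. Hard cores and lower dimensions.}
Our constants are uniform in $v$, but we have not carried out the passage to the hard-core equation of \cite{BJ26}. In one and two dimensions, the logarithm in Lemma \ref{lem:conc} is absent. For potentials close to a delta function, the sign of $e-e_0$ should then depend on the exact coefficient of $\eta^2$.

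\pt{3. The full equation.}
The gain in Lemma \ref{lem:Phi} is proportional to $1-\hat\sigma$. It measures the error made when $S$ is replaced by a delta function in the derivation of (\ref{simple}). The richer equations of \cite{Li63,CHJL21} avoid this replacement and are numerically more accurate. No inequality between their energies and $e_0$ is known to us.

\end{document}
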